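\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcounter{comment}
\newcommand{\comment}{\refstepcounter{comment}\noindent\textbf{Comment \arabic{comment}.}~~}
\newcounter{example}
\newcommand{\example}{\refstepcounter{example}\noindent\textbf{Example \arabic{example}.}~~}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Generic Existence of Sequential Equilibria in Continuous Games with Observed Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A game with compact action spaces, continuous payoffs, and observed actions may have no sequential equilibrium. The known remedies add noise, cheap talk, or public randomization, or they weaken the solution concept. We show that in two broad classes of games with finitely many types, typical payoffs need no remedy. In finite-horizon games in which two players choose from a continuum at the last date and one does at the date before, an open and dense set of continuous payoffs has a sequential equilibrium, with consistent beliefs and exact optimality at every information set. The same is true in signaling games. The first result has an infinite-horizon version for a residual set of payoffs.
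\end{abstract}

\section{Introduction}

Every finite game with perfect recall has a sequential equilibrium in the sense of Kreps and Wilson (1982). This fails once a player can choose from an interval and be seen doing so. Harris, Reny, and Robson (1995) found a continuous game with observed actions and no subgame perfect equilibrium. Van Damme (1987) and Manelli (1996) found continuous signaling games without a sequentially rational equilibrium. The problem thus affects the usual models of prices, quantities, and costly signals. We recall a signaling example in the form given by Greinecker, Meier, and Podczeck (2026).\bigskip

\example\label{vd} A sender of type $\theta\in\{-1,1\}$ chooses $m\in[-1,1]$. A receiver sees $m$ and chooses $b\in\{-1,1\}$. The sender gets $-|\theta-b+m|$ and the receiver gets $mb$. The receiver must match the sign of every nonzero message, so each type can come arbitrarily close to the payoff $0$. In equilibrium both types must therefore get $0$. This requires that both send $m=0$ and obtain different responses, which is impossible.

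Now change the receiver's payoff to $(m+\epsilon\theta)b$, with $0<\epsilon<1$. Let type $1$ send $0$ and type $-1$ send $-\epsilon$. Let the receiver believe $\theta=1$ and play $1$ after $m>-\epsilon$, and believe $\theta=-1$ and play $-1$ otherwise. This is a sequential equilibrium.\bigskip

One response to such examples is to change the game. Harris, Reny, and Robson add public randomization. He and Sun (2020) and Barelli and Duggan (2021) show that atomless moves of nature can take its place under complete information. Manelli adds cheap talk to signaling games. Fabbri and Moroni (2024) and Greinecker, Meier, and Podczeck (2026) require observations to be noisy. The latter paper obtains a sequential equilibrium in countably additive strategies with a continuum of actions. It has to exclude perfectly observed choices from a continuum, and its equilibria come without beliefs.

The other response is to change the solution. Myerson and Reny (2020) prove the existence of approximate equilibria in a wide class of multistage games and describe their limits by finitely additive distributions. Khan, Pedersen, and Stinchcombe (2026) work with finitely additive strategies.

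These results leave open whether nonexistence is a common feature of continuous games or an accident of special payoffs. We show that it is an accident in two broad classes of games. We fix a multistage game form with observed actions and finitely many private signals per date, and we vary the continuous payoff functions in the supremum norm. The main results are these.

\begin{enumerate}
\item Suppose the horizon is finite, two players choose from a continuum at the last date, and one does at the date before. Then an open and dense set of payoffs has a sequential equilibrium (Theorem \ref{finite}). Earlier moves are unrestricted.
\item If the horizon is infinite and such pairs of dates occur infinitely often, a residual set of payoffs has a sequential equilibrium (Theorem \ref{infinite}).
\item In the first case, for a residual set of payoffs, every limit of equilibrium outcomes of finite approximations is a limit of exact equilibrium outcomes of the infinite game (Theorem \ref{approx}).
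\item In signaling games whose message space has no isolated points, an open and dense set of payoffs has a sequential equilibrium (Theorem \ref{signal}).
\end{enumerate}

The equilibria are ordinary assessments. Strategies are Borel, beliefs are limits of Bayesian beliefs, and behavior is exactly optimal at every information set. Before the last date, each choice is a lottery over finitely many actions. We are not aware of an earlier generic existence theorem for continuous games with private information and observed actions.

The genericity arguments for finite games, as in Kreps and Wilson (1982) and Blume and Zame (1994), do not carry over. An equilibrium must be found after each of uncountably many histories, and some of them will lead to degenerate continuation games. Moreover, a tiny payoff change can make pooled types prefer slightly different actions. These actions reveal the types and change later play by a large amount. Our proof adds small side payments that neutralize every still smaller perturbation.

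Several ingredients are familiar. Multiple equilibria at the last date provide incentives as in Beno\^it and Krishna (1985), and continuation values serve as instruments as in Abreu, Pearce, and Stacchetti (1990). Bets on types recall Cr\'emer and McLean (1988). We split beliefs as in Aumann and Maschler (1995), and we perturb the payoffs of duplicated actions as in Govindan and Wilson (2005). The new step is a way to hit prescribed continuation values exactly, for all types and histories at once, that survives arbitrary small perturbations.

Section \ref{env} describes the games and defines sequential equilibrium. Section \ref{simple} explains how approximate equilibria are made exact. Section \ref{main} derives the first three theorems, and Section \ref{sig} treats signaling games. Section \ref{discuss} discusses the assumptions and what remains open. The proofs for Section \ref{simple} are in Section \ref{proofs}.

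\section{The Environment}\label{env}

There is a finite set $N$ of \emph{players}. Dates are $t=1,2,\ldots$, up to a finite or infinite \emph{horizon}. At date $t$, each player $i$ receives a private \emph{signal} from a finite set $S_{it}$. The players then choose \emph{actions} simultaneously, player $i$ from a nonempty compact metric space $A_{it}$, and all actions are observed. A player whose action space is a singleton does not move, so every order of moves is allowed.

We write $H_t=\prod_{t'<t}\prod_iA_{it'}$ for the space of \emph{public histories}. The elements of $X_{it}=\prod_{t'\le t}S_{it'}$ are the \emph{types} of $i$ at date $t$, and $X_t=\prod_iX_{it}$. An information set of $i$ is a pair $(h,x_i)\in H_t\times X_{it}$. Every signal profile at date $t$ has strictly positive probability. This probability may depend on all earlier signals and, continuously, on all earlier actions. For $x\in X_t$ and $h\in H_t$, let $G_t(x,h)>0$ be the product of these probabilities up to date $t$.

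A \emph{play} lists all signals and actions. Plays form a compact metrizable space. The space $\U$ of \emph{payoffs} consists of all continuous functions from plays to $\mathbb R^N$, with the supremum norm. Its subspace $\U_T$ consists of the payoffs that depend only on the first $T$ dates. We regard these as payoffs of the game that ends at date $T$. A subset of $\U$ is \emph{residual} if it contains a countable intersection of dense open sets. Such a set is dense.\bigskip

\noindent A date $T\ge2$ is \emph{rich} if
\begin{enumerate}
\item[(i)] there are two players $i$ for whom $A_{iT}$ has no isolated points, and
\item[(ii)] there is a player $c$ for whom every nonempty open subset of $A_{c,T-1}$ contains an arc, that is, a homeomorphic copy of $[-1,1]$.
\end{enumerate}
If action spaces are convex subsets of Euclidean spaces, this just says that at least two players move at $T$ and at least one moves at $T-1$.\bigskip

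A \emph{strategy profile} $\beta$ consists of Borel maps $\beta_{it}:H_t\times X_{it}\to\Delta(A_{it})$, where $\Delta(\cdot)$ denotes the Borel probability measures with the weak topology. Its \emph{outcome} is the induced distribution over plays. We compare outcomes in the Prokhorov metric.

A \emph{consistent assessment} is a profile $\beta$ whose values have finite support at every date other than the last, together with \emph{likelihoods} for these dates. Likelihoods are Borel functions $\lambda^n_{it}(a\mid h,x_i)>0$, $n=1,2,\ldots$, such that
\[\lambda^n_{it}(a\mid h,x_i)\longrightarrow\beta_{it}(\{a\}\mid h,x_i)\qquad\text{for all }a,h,x_i.\]
The \emph{weight} $\Lambda^n_{it}(x_i,h)$ is the product of the likelihoods of $i$'s own past actions along $(h,x_i)$. We require that the limits
\[\rho_{it}(x_i\mid h)=\lim_n\frac{\Lambda^n_{it}(x_i,h)}{\sum_{x_i'}\Lambda^n_{it}(x_i',h)}\]
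exist, and we call $\rho_{it}(\cdot\mid h)$ the \emph{reputation} of $i$. The \emph{belief} of $i$ at $(h,x_i)$ gives $x_{-i}$ a probability proportional to $G_t(x,h)\prod_{j\ne i}\rho_{jt}(x_j\mid h)$. A \emph{sequential equilibrium} is a consistent assessment in which, at every information set, the player's continuation strategy is optimal given this belief.\bigskip

\comment In a finite game, this is the definition of Kreps and Wilson. In an infinite game, take any finite tree of public histories that contains the supports of $\beta$ at its nonterminal nodes. Normalizing the likelihoods on this tree gives completely mixed strategies that converge to $\beta$, and their Bayesian beliefs converge to the specified ones. In particular, Bayes' rule holds whenever it applies, and a deviation reveals nothing that the deviator does not know. Under complete information, a sequential equilibrium is subgame perfect.\bigskip

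Let $Q_{it}(h,x_i,a)$ be the expected payoff at $(h,x_i)$ from playing $a$ and following $\beta$ afterwards. Let $V_{it}(h,x_i)$ be its average under $\beta_{it}(h,x_i)$. Beliefs obey Bayes' rule along every deviation, and payoffs are uniformly continuous. The one-shot deviation principle therefore applies: a consistent assessment is a sequential equilibrium if and only if $Q_{it}\le V_{it}$ everywhere.

\section{Simple Approximate Equilibria}\label{simple}

We first remove the dependence among signals. The device of moving densities into payoffs comes from Milgrom and Weber (1985) and Witsenhausen (1988), and it is also central in Greinecker, Meier, and Podczeck (2026).

\begin{lemma}\label{density}
Fix a finite $T$. Replace the signals up to date $T$ by independent uniform draws, and multiply payoffs by $|X_T|G_T$. For any consistent assessment, this multiplies the conditional payoffs of all continuation strategies at an information set by a common factor. These factors lie in a compact subset of $(0,\infty)$ that depends only on $T$ and the game form.
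\end{lemma}

Multiplication by $|X_T|G_T$ is a linear homeomorphism of $\U$, so it does not affect genericity. After the change, a player's belief at a date up to $T$ is the product of the other players' reputations.

Let $u\in\U_T$. A consistent assessment of the game ending at $T$ is \emph{simple} if all choices have finite support and each $H_t$ has a finite Borel partition on whose cells the strategies $\beta_{it}(\cdot,x_i)$ and all weights $\Lambda^n_{it}(x_i,\cdot)$ are constant. It is a \emph{simple $\epsilon$-equilibrium} of $u$ if, in addition,
\[Q_{it}(h,x_i,a')\le Q_{it}(h,x_i,a)+\epsilon\qquad\text{for all }a'\in A_{it}\text{ and }a\in\supp\beta_{it}(h,x_i)\]
at every information set. A \emph{$\delta$-approximation} of $u$ is a finite game obtained by restricting each action space to a finite $\delta$-dense subset and changing payoffs by at most $\delta$.

\begin{lemma}\label{round}
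For each $u\in\U_T$ and $\epsilon>0$ there is $\delta>0$ such that every sequential equilibrium of a $\delta$-approximation of $u$ extends to a simple $\epsilon$-equilibrium of $u$ with the same outcome. In particular, simple $\epsilon$-equilibria exist.
\end{lemma}

Two consistent assessments \emph{agree up to date $t$} if they have the same strategies at dates $1,\ldots,t$ and, after passing to a subsequence, the same likelihoods at these dates. The next result is the core of the paper.

\begin{proposition}\label{key}
Let $T$ be a rich date. There is a constant $C$, depending only on $T$ and the game form, with the following property. For every $u\in\U_T$, every $\epsilon>0$, and every simple $\epsilon$-equilibrium $\beta$ of $u$, there are $b\in\U_T$ with $\|b\|\le C\epsilon$ and $r>0$ such that:
\begin{enumerate}
\item[(a)] Every $f\in\U_T$ with $\|f-u-b\|\le r$ has a sequential equilibrium, in the game ending at $T$, that agrees with $\beta$ up to date $T-2$. Its outcome is within $\epsilon$ of that of $\beta$.
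\item[(b)] For every finite date $T'>T$ and every $\epsilon'>0$, every $f\in\U_{T'}$ with $\|f-u-b\|\le r$ has a simple $\epsilon'$-equilibrium that agrees with $\beta$ up to date $T-2$.
\end{enumerate}
\end{proposition}

Play before date $T-1$ does not react to the perturbation at all. For this to work, the last two dates must deliver to each type a prescribed value that cancels its earlier regrets exactly.

The side payment $b$ achieves this as follows. Two players at date $T$ are rewarded for coordinating on a \emph{convention}, which they name through the fine detail of their actions. Conventions are strictly self-enforcing, so they can depend discontinuously on the history. The same two players also bet on types and on actions. Their bets keep beliefs and last-date play close to $\beta$, however $f$ is chosen.

Exact equalities need continuous instruments, and these come from date $T-1$. Each action of player $c$ is split into many nearby actions, each of which can slide along an arc. Their positions and the bets on $c$'s type control the values of $c$. Their probabilities control the values of everyone else.

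\section{Generic Existence}\label{main}

\begin{theorem}\label{finite}
Suppose the horizon is finite and the last date is rich. Then the set of payoffs that have a sequential equilibrium contains an open and dense subset of $\U$.
\end{theorem}
\begin{proof}
Let $u\in\U$ and $\epsilon>0$. By Lemma \ref{round}, $u$ has a simple $\epsilon$-equilibrium. By Proposition \ref{key}(a), there is a ball with center within $C\epsilon$ of $u$ all of whose points have a sequential equilibrium. The constant $C$ does not depend on $\epsilon$.
\end{proof}

The conclusion cannot be extended to all payoffs.\bigskip

\example Append two dates to Example \ref{vd} at which both players choose from $[0,1]$, and let payoffs ignore these choices. The last date is now rich. The new moves come after everything that matters, so there is still no sequential equilibrium. Every finite-horizon counterexample in our environment can be embedded in this way.\bigskip

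With an infinite horizon there is no last date at which to settle accounts. Part (b) of Proposition \ref{key} lets us postpone the settlement again and again without disturbing earlier play.

\begin{theorem}\label{infinite}
Suppose the horizon is infinite and infinitely many dates are rich. Then the set of payoffs that have a sequential equilibrium is residual in $\U$.
\end{theorem}
\begin{proof}
In the Banach--Mazur game, two opponents alternately choose nonempty open sets, each contained in the previous one. If the second can ensure that the intersection lies in a given set, that set is residual; see Kechris (1995, Theorem 8.33). We describe a strategy for the second.

Let $O_k$ be the first mover's $k$th set. Since $\bigcup_T\U_T$ is dense in $\U$, we can choose a rich date $T_k>T_{k-1}$ and $u_k\in O_k\cap\U_{T_k}$. Let $C_k$ be the constant of Proposition \ref{key} for $T_k$. Choose $\epsilon_k>0$ such that $(C_k+1)\epsilon_k\le1/k$ and the ball of radius $(C_k+1)\epsilon_k$ around $u_k$ lies in $O_k$. Choose a simple $\epsilon_k$-equilibrium $\beta^k$ of $u_k$. For $k=1$ we use Lemma \ref{round}. For $k>1$ we use Proposition \ref{key}(b) from the previous round, so that $\beta^k$ agrees with $\beta^{k-1}$ up to date $T_{k-1}-2$. Apply Proposition \ref{key} to $\beta^k$ to get $b_k$ and $r_k\le\epsilon_k$. Reply with the open ball of radius $r_k$ around $u_k+b_k$.

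Let $u$ lie in all these balls, so that $\|u-u_k\|\le1/k$. At each date, the strategies $\beta^k$ are eventually constant in $k$. A diagonal subsequence of the likelihoods makes the limit profile $\beta$ a consistent assessment that agrees with each $\beta^k$ up to date $T_k-2$.

Fix an information set. For large $k$, the values $Q$ under $(\beta,u)$ and under $(\beta^k,u_k)$ differ by at most $1/k$ plus the oscillation of $u$ among plays that coincide up to date $T_k-2$. This bound tends to zero by uniform continuity, and so does $\epsilon_k$. Hence every action played under $\beta$ is exactly optimal.
\end{proof}

Proposition \ref{key} applies to every approximate equilibrium, so it gives more than existence. Call an outcome \emph{finitely approximable} at $u$ if it is a limit of sequential equilibrium outcomes of $\delta$-approximations of $u$ as $\delta\to0$. Such outcomes always exist, but no strategy profile need induce them. In Example \ref{vd}, the finitely approximable outcome has both types sending $0$ and obtaining different responses.

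\begin{theorem}\label{approx}
Suppose the horizon is finite and the last date is rich. For a residual set of $u\in\U$, every outcome that is finitely approximable at $u$ is a limit of sequential equilibrium outcomes of $u$.
\end{theorem}
\begin{proof}
Fix a countable base for the space of outcomes. For $O$ in the base, let $\mathcal E_O$ be the interior of the set of payoffs that have a sequential equilibrium with outcome in $O$. If some outcome in $O$ is finitely approximable at $u$, then Lemma \ref{round} and Proposition \ref{key}(a) show that $u$ lies in the closure of $\mathcal E_O$. The boundary of an open set is nowhere dense. Every $u$ outside the countably many boundaries has the stated property.
\end{proof}

\section{Application: Signaling Games}\label{sig}

In a signaling game only the receiver moves last, so conventions are not available and Theorem \ref{finite} does not apply. We can still split actions and control values, and this is enough.

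The sender's type is drawn from a finite set $\Theta$ according to a prior $p$ with full support. The sender chooses a message in a compact metric space $M$. The receiver sees it and responds in a compact metric space $B$. Payoffs are pairs $u=(u_S,u_R)$ of continuous functions on $\Theta\times M\times B$. Any Borel beliefs $\mu(\cdot\mid m)$ after unsent messages are consistent, as the likelihoods $(\mu(\theta\mid m)/p(\theta)+1/n)/n$ show.

\begin{theorem}\label{signal}
Suppose $M$ has no isolated points. Then the set of payoffs that have a sequential equilibrium contains an open and dense set. On this set, there is an equilibrium in which exactly $|\Theta|$ messages are sent.
\end{theorem}
\begin{proof}
Write $d=|\Theta|$, and let $\one$ denote a vector of ones.

\step{Step 1: Deterrence.} For $v\in\mathbb R^\Theta$, let $\phi(u,m,v)$ be the minimum of
\[\max_\theta\big[u_S(\theta,m,q)-v_\theta\big]\]
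over all $q\in\Delta(B)$ that are best replies at $m$ to some belief. Put $\Phi(u,v)=\sup_m\phi(u,m,v)$. Limits of best replies are best replies, so $\phi$ and $\Phi$ are lower semicontinuous. Both are $1$-Lipschitz in $v$ and in $u_S$.

A semicontinuous real function on a complete metric space is continuous on a residual set. Using a countable dense set of vectors $v$, we find a dense set of payoffs at which $\Phi(\cdot,v)$ is continuous for every $v$. Fix such a $u$ and fix $\epsilon>0$. There is $\delta_0>0$ such that
\begin{equation}\label{det}
\Phi\big((u_S,f_R),v\big)\le\Phi(u,v)+\epsilon\quad\text{whenever }\|f_R-u_R\|\le\delta_0\text{ and }\|v\|\le\|u\|+1.
\end{equation}
It suffices to find a ball of games with the required equilibria whose center is within a fixed multiple of $\epsilon$ of $u$.

\step{Step 2: A finite equilibrium in general position.} Let $\delta$ be small relative to $\epsilon$ and $\delta_0$. Take a finite approximation whose payoffs $\hat u$ are within $\delta$ of $u$ and whose grids are so fine that rounding changes $u$ by at most $\delta$. A generic choice of $\hat u_R$ ensures that no belief has more pure best replies, at any grid message, than it has types in its support.

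Call a belief a \emph{corner} at $m$ if it is the only solution of the equations saying that it sums to one, vanishes off its support, and makes its pure best replies equally good. There are finitely many corners, and each has exactly as many pure best replies as supporting types. Multiplying the functions $\hat u_R(\theta,\cdot)$ by constants near $1$ rescales all corners by a common diagonal matrix. We can therefore assume that $p$ is not in the linear span of fewer than $d$ corners.

Take a sequential equilibrium of the finite game, and let $v$ be the vector of payoffs of the sender's types. For small $\delta$ we have $\Phi(u,v)\le\epsilon$. Indeed, if such vectors converge to $\bar v$ as $\delta\to0$, limits of the equilibrium responses show that $\phi(u,m,\bar v)\le0$ for all $m$.

Consider a sent message with posterior $\mu$ and response $q$. The beliefs on $\supp\mu$ to which $q$ is a best reply form a polytope that contains $\mu$ and whose vertices are corners. By Carath\'eodory's theorem, $p$ is a strictly positive combination of linearly independent corners of this kind, and there must be $d$ of them. Call them $\mu_1,\ldots,\mu_d$. Let $m_j$ and $q_j$ be the associated message and response; the $m_j$ need not be distinct. Let $\Theta_j$ be the support of $\mu_j$ and $B_j$ its set of pure best replies. Then $\hat u_S(\theta,m_j,q_j)\le v_\theta$, with equality on $\Theta_j$.

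Call a square matrix $A$ \emph{regular} if the system $Aq=w+s\one$, $\one\cdot q=1$ has a unique solution $(q,s)$ for each $w$. In that case $s$ equals a constant minus $\lambda\cdot w$, where $\lambda$ is the vector that sums to one and makes $\lambda^\top A$ constant. The matrix $R_j$ of values of $\hat u_R(\cdot,m_j,\cdot)$ on $\Theta_j\times B_j$ is regular, with $\lambda=\mu_j$.

Add $tR_j$ to the corresponding block of $\hat u_S$. For large $t$ the resulting blocks are regular, and their vectors $\lambda_1,\ldots,\lambda_d$, viewed in $\mathbb R^\Theta$, are linearly independent. These conditions say that certain rational functions of $t$ do not vanish, so they also hold for arbitrarily small $t$. Fix such a $t$, move $q_j$ slightly so that its support is $B_j$, and add constants to rows. We obtain matrices $A_j$ on $\Theta\times B_j$, within $3\epsilon$ of $\hat u_S(\cdot,m_j,\cdot)$, with these regularity properties and with
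\[(A_jq_j)_\theta=v_\theta\ \text{ for }\theta\in\Theta_j,\qquad(A_jq_j)_\theta\le v_\theta-\epsilon\ \text{ for }\theta\notin\Theta_j.\]

\step{Step 3: The perturbed game.} Since $M$ has no isolated points, there are disjoint small closed balls $M_j$ close to $m_j$. Take also disjoint small closed balls around the grid responses. A \emph{bump} for some of these balls is a continuous function with values in $[0,1]$ that equals $1$ at their centers and vanishes outside the open balls.

By Tietze's theorem, there is a continuous $\tilde u_S$ within $4\epsilon$ of $u_S$ that equals $A_j(\theta,b)$ whenever $m\in M_j$ and the response lies in the ball around $b\in B_j$. Let $u'_S=\tilde u_S+8\epsilon\chi$, where $\chi$ is a bump for the balls $M_j$. Likewise, let $u'_R$ equal $\hat u_R(\theta,m_j,b)$ on the same sets, plus $\xi$ times a bump for the balls around $B_j$. We take $\xi$ to be a large fixed multiple of $\delta$ and extend $u'_R$ so that it is within a fixed multiple of $\delta$ of $u_R$. This can be done so that, on $M_j$ and under $\mu_j$, responses outside the balls around $B_j$ are strictly worse than their centers.

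Let $v^*=v+8\epsilon\one$. Consider $f$ with $\|f-u'\|\le r$ and $v'$ close to $v^*$, with $r$ small. By \eqref{det}, every $m$ outside the balls $M_j$ satisfies
\begin{equation}\label{outside}
\phi(f,m,v')\le\epsilon+\epsilon+4\epsilon+r-8\epsilon+\|v'-v^*\|<0.
\end{equation}

\step{Step 4: Solving for values.} Constants in $O(\cdot)$ may now depend on everything fixed so far, but not on $r$, $f$, $m$, or $v'$. Let $m\in M_j$ and $b\in B_j$. Consider the receiver's highest payoff in the ball around $b$ as a function of his belief on $\Theta_j$. At any maximizer, the bump falls short of $1$ by at most $2r/\xi$. The function therefore differs from the linear function given by $R_j(\cdot,b)+\xi\one$ by a function with size and Lipschitz constant $O(r)$.

Since $R_j$ is regular, the contraction principle gives a unique belief $\mu_j(m)$ on $\Theta_j$ near $\mu_j$ at which these maxima are equal for all $b\in B_j$. It is continuous in $m$ and within $O(r)$ of $\mu_j$. The best replies to it lie in the balls around $B_j$, and they can give these balls arbitrary probabilities.

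Let $I_j(m,v')$ be the set of numbers $s$ for which some best reply $q$ to $\mu_j(m)$ satisfies
\[f_S(\theta,m,q)=v'_\theta+s\qquad\text{for all }\theta\in\Theta_j.\]
This set is convex, and its graph is closed. It is nonempty: fix one maximizer in each ball and solve the resulting regular linear system, whose solution is close to $q_j$ and hence positive. Regularity also shows that every $s\in I_j(m,v')$ satisfies
\[s=8\epsilon(\chi(m)-1)-\lambda_j\cdot(v'-v^*)+O(r).\]
The associated $q$ gives the balls probabilities close to $q_j$. So it gives each $\theta\notin\Theta_j$ less than $v'_\theta$.

Put $s_j^-(v')=\sup_{m\in M_j}\min I_j(m,v')$ and $s_j^+(v')=\max_{m\in M_j}\max I_j(m,v')$. The first function is lower semicontinuous, the second is upper semicontinuous, and $s_j^-\le s_j^+$. Both equal $-\lambda_j\cdot(v'-v^*)+O(r)$. Let $J$ be the invertible matrix with rows $\lambda_j$. For small $r$, the correspondence
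\[v'\mapsto v'+J^{-1}\prod_j[s_j^-(v'),s_j^+(v')]\]
maps a small closed ball around $v^*$ into itself. By Kakutani's theorem, there is $v'$ with $s_j^-(v')\le0\le s_j^+(v')$ for all $j$.

Let $m_j'$ attain the maximum in $s_j^+(v')$. Then $0\in I_j(m'_j,v')$. The beliefs $\mu_j(m_j')$ are close to the $\mu_j$, so $p=\sum_j\alpha_j\mu_j(m'_j)$ with all $\alpha_j>0$. Let type $\theta$ send $m'_j$ with probability $\alpha_j\mu_j(m'_j)(\theta)/p(\theta)$, and let the receiver use the best reply associated with $s=0$. Type $\theta$ then gets $v'_\theta$ and cannot get more from another sent message.

Every unsent message admits a belief and a best reply that give each type at most $v'_\theta$. This follows from $s_j^-(v')\le0$ inside $M_j$ and from \eqref{outside} elsewhere. The set of such triples of message, belief, and reply is closed, so there is a Borel selection. This completes the equilibrium.
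\end{proof}

\section{Discussion}\label{discuss}

Our environment complements that of Greinecker, Meier, and Podczeck (2026) and does not contain it. They allow hidden actions, general signal spaces, and countably many players, and they prove existence for all payoffs. We allow the perfect observation that they exclude and obtain beliefs and exact sequential rationality, but only for generic payoffs. Finiteness of the signal sets matters in our proof because it leaves finitely many values to be controlled after each history.

The topology matters as well. Our side payments are small but steep. The theorems do not settle the problem for topologies that control derivatives, or within parametric families such as discounted sums of a fixed stage payoff. They show that, in the classes we treat, no counterexample can be stable under all uniformly small changes of payoffs.

We have not proved generic existence for every order of moves. The main open case is a game with more than two dates in which a single player moves last. Theorem \ref{signal} suggests that richness is not the true boundary. Its proof, however, produces just one vector of values, while earlier dates call for a whole neighborhood of such vectors.

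Theorem \ref{approx} also bears on approximate solution concepts. For typical payoffs, a limit outcome of finite approximations that no strategy profile induces is still arbitrarily close to exact equilibrium outcomes. Requiring exact equilibrium then excludes none of these predictions, up to closure.

\section{Proofs}\label{proofs}

We use three standard results from Aliprantis and Border (2006): Tietze's extension theorem, the Kakutani--Fan--Glicksberg fixed-point theorem, and the Kuratowski--Ryll-Nardzewski selection theorem. The last implies that a nonempty-valued correspondence with closed graph between compact metric spaces has a Borel selection.

\begin{proof}[Proof of Lemma \ref{density}]
Fix an information set $(h,x_i)$ and a continuation strategy. Let $e(x)$ be the expected payoff in the original game given $h$ and all types $x$. Write $\rho=\prod_{j\ne i}\rho_{jt}$, and let sums run over $x_{-i}$. The original conditional payoff is $\sum\rho G_te/\sum\rho G_t$. The new one is $|X_t|\sum\rho G_te$ if $t\le T$, and $|X_T|\sum\rho G_te/\sum\rho(G_t/G_T)$ if $t>T$. The factor is thus an average of values of $|X_t|G_t$ in the first case and of $|X_T|G_T$ in the second. These functions are continuous and positive on compact spaces.
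\end{proof}

\begin{proof}[Proof of Lemma \ref{round}]
Round each action to a nearest grid point by a Borel rule. Let the players act at each history as they do at its rounded version. Give grid actions their probabilities along a sequence of completely mixed strategies that verifies consistency in the finite game. Give any other action $1/n$ times the likelihood of its rounded version. The extra factors do not depend on types. So, along a subsequence, reputations converge to those at the rounded history, and the assessment is consistent and simple. It has the same outcome as the finite equilibrium.

By Lemma \ref{density}, we may assume that signals are independent and uniform. Each value $Q$ then differs from its rounded counterpart in the finite game by an amount that vanishes with $\delta$, by uniform continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(a)]
By Lemma \ref{density}, we may assume that signals up to date $T$ are independent and uniform. Let players $1$ and $2$, the \emph{bettors}, satisfy condition (i) of richness. Let $c$ satisfy condition (ii); $c$ may be a bettor. For each player $i$, fix a bettor $i^*\ne i$.

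Constants in $O(\cdot)$ depend only on $|N|$ and $T$. We use numbers
\[\epsilon<\kappa_1<\kappa_2<\kappa_3<\kappa_4<\kappa_5,\]
each a sufficiently large multiple of the one before, with multiples depending only on $|N|$ and $T$. We write $|\cdot|$ for the $\ell^1$-norm, $x$ for types at date $T-1$, and $y$ for types at date $T$. We omit the subscript $T-1$ from $\beta$, $Q$, and $V$. These symbols always refer to the given $\epsilon$-equilibrium of $u$.

\step{Step 1: Target values.} At each date $t\le T-1$, define the correction
\[d_{it}(h,x_i,a)=\begin{cases}V_{it}(h,x_i)-Q_{it}(h,x_i,a)&\text{if }a\in\supp\beta_{it}(h,x_i),\\-\epsilon&\text{otherwise.}\end{cases}\]
Then $|d_{it}|\le\epsilon$ and $Q_{it}+d_{it}\le V_{it}$, with equality on the support. For $h\in H_{T-1}$, let $e_i(h,x)$ be the sum of $i$'s corrections at dates up to $T-2$ along $(h,x)$. Put
\begin{align*}
W_i(h,x)&=V_i(h,x)+e_i(h,x)+\kappa_5,\\
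W_i(h,x,a)&=Q_i(h,x,a)+d_{i,T-1}(h,x,a)+e_i(h,x)+\kappa_5.
\end{align*}
So $W_i(h,x,a)\le W_i(h,x)$, with equality on the support.

It suffices to find, measurably in $h$, an equilibrium of the last two dates under $f$ that starts from the given weights at $h$ and gives type $x$ of player $i$ exactly $W_i(h,x)$. To see this, keep $\beta$ and its likelihoods up to date $T-2$. By backward induction, the new value of an action at date $t\le T-2$ is $Q_{it}+d_{it}$, plus the player's earlier corrections, plus $\kappa_5$. This is maximal on the support.

\step{Step 2: Roles.} Let $K_i$ be the finite set of actions that $i$ ever plays with positive probability at date $T-1$. Let $L$ be the set of triples $(j,x,a)$ with $j\ne c$, $x\in X_{j,T-1}$, and $a\in K_j$.

Fix $h\in H_{T-1}$ and an action $k$ that some type of $c$ plays at $h$. Let $\rho^k\in\Delta(X_{c,T-1})$ be the reputation of $c$ after $k$, summed over the date-$T$ signal, and let $Z$ be its support. As $\beta$ is simple, only finitely many $\rho^k$ occur. We split $k$ into \emph{roles} of two kinds, all of which have the \emph{label} $k$.
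\begin{itemize}
\item There is a \emph{pooling role} $(k,e,m)$ for each $e\in Z$ and $m\in\{-1,1\}^L$. Its \emph{members} are the types in $Z$.
\item There is a \emph{personal role} $(k,x)$ for each $x\notin Z$ that plays $k$ at $h$. Its only member is $x$.
\end{itemize}
Only finitely many roles occur as $h$ varies. Give each an arc close to its label, with all arcs disjoint. Let $\ell:A_{c,T-1}\to[-1,1]$ be a continuous function that maps each arc homeomorphically onto $[-1,1]$.

Choose the arcs, and a number $\eta\in(0,1)$, so small that the following changes together alter any expected value of $u$ at date $T$ by at most $\epsilon$: moving $c$'s action from an arc to its label, changing $c$'s reputation by $3\eta$, and changing all mixed actions at date $T$ by $\eta$.

The \emph{center} of the pooling role $(k,e,m)$ is $\nu^{k,e}=(1-\eta)\rho^k+\eta\delta_e$, where $\delta_e$ is the point mass at $e$. The centers for $e\in Z$ are linearly independent, and $\rho^k=\sum_e\rho^k(e)\nu^{k,e}$. Choose $\eta'\in(0,\eta)$ smaller than half of every positive coordinate of every center. Make it so small that any $\mu_e\in\Delta(Z)$ with $|\mu_e-\nu^{k,e}|\le\eta'$ are still linearly independent and satisfy $\rho^k=\sum_e\alpha_e\mu_e$ with all $\alpha_e>0$. The coefficients are continuous in the $\mu_e$ and sum to one.

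Behavior at $h$ will be described by three kinds of \emph{instruments}:
\begin{itemize}
\item a position $s_\omega\in[-1,1]$ for each role $\omega$, which selects the point of its arc with $\ell=s_\omega$ as the \emph{role action};
\item a posterior $\mu_\omega\in\Delta(Z)$ within $\eta'$ of the center, for each pooling role $\omega$;
\item a vector $z\in[-\frac12,\frac12]^L$, which defines the product distribution $P_z$ on $\{-1,1\}^L$ with mean $z$.
\end{itemize}
Players other than $c$ keep their strategies and likelihoods. Type $x$ of $c$ draws a label $k$ from $\beta_c(h,x)$ and then a role $\omega$ with probability $\gamma(\omega\mid x)$. If $x\notin Z$, it takes its personal role. If $x\in Z$, it takes $\omega=(k,e,m)$ with probability
\[\gamma(\omega\mid x)=P_z(m)\,\alpha_\omega\,\mu_\omega(x)/\rho^k(x).\]
Here the $\alpha_\omega$ are the coefficients that express $\rho^k$ in terms of the posteriors with the same $k$ and $m$. In all other cases $\gamma=0$. Summing over $e$ gives $P_z(m)$. Types with positive reputation at $h$ belong to $Z$ whenever they play $k$. The other players therefore expect the same distribution of labels as under $\beta$, and an independent $m$ with mean $z$.

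We next give likelihoods for $c$. An action that is not a role action gets its old likelihood divided by $n$, so the reputation after it is unchanged. Let $\rho^{k,n}\to\rho^k$ be the normalized old weights after $k$. Choose $\zeta_n=1/n+\big(\sum_{x\notin Z}\rho^{k,n}(x)\big)^{1/2}$. The action of a role $\omega$ with label $k$ gets the likelihood
\begin{equation}\label{lik}
\lambda^n_{c,T-1}(k\mid h,x)\,\big(\gamma(\omega\mid x)+\zeta_n\big).
\end{equation}
These likelihoods converge to the new strategy. The reputation after $\omega$ is the limit of the normalized vectors $\rho^{k,n}(\gamma(\omega\mid\cdot)+\zeta_n)$. For a pooling role, this is $\mu_\omega$. For a personal role it is $\rho^k$, because the weight outside $Z$ is $o(\zeta_n)$. So every choice of instruments gives consistent beliefs.

\step{Step 3: Side payments.} Call a history $(h,a)\in H_T$ a \emph{node}. Its \emph{reference history} $(h,\bar a)$ is obtained by replacing $a_c$ by its label if $a_c$ is a role action; otherwise $\bar a=a$. The \emph{convention} of the node is a triple $(\sigma,\tau,\nu)$:
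\begin{itemize}
\item $\sigma$ is the profile $\beta_T(h,\bar a,\cdot)$ of date-$T$ strategies at the reference history.
\item $\tau$ consists of functions $\tau_i:X_{i,T-1}\to\{-1,0,1\}$. We set $\tau_c(x)=0$ if $a_c$ is the action of a role of which $x$ is a member, and $\tau_c(x)=-1$ otherwise. For $j\ne c$, we set $\tau_j(x)=-1$ if $a_j\notin\supp\beta_j(h,x)$. Otherwise $\tau_j(x)=m(j,x,a_j)$ if $a_c$ is the action of a pooling role $(k,e,m)$, and $\tau_j(x)=0$ if it is not.
\item $\nu$ is the center if $a_c$ is the action of a pooling role, and is blank otherwise.
\end{itemize}
Whatever the instruments, conventions belong to a fixed finite set.

Let $K'_i$ be the finite set of actions that $i$ ever plays with positive probability at date $T$. We call these labels too. A \emph{bet} of a bettor consists of a sign vector $w_j\in\{-1,1\}^{X_{jT}\times K'_j}$ for each $j$ such that $j^*$ is this bettor. The bet of $c^*$ also includes a sign vector $w\in\{-1,1\}^{X_{c,T-1}}$. Given a convention, the types, $a_c$, date-$T$ labels $(k_j)$, and bets, let $D_i$ be the net amount that $i$ receives from the following payments:
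\begin{enumerate}
\item Each $j$ pays $\kappa_1\big(w_j(y_j,k_j)-\sigma_j(y_j)\cdot w_j(y_j,\cdot)\big)$ to $j^*$.
\item Unless $\nu$ is blank, $c$ pays $\kappa_2\big(w(x_c)-\nu\cdot w\big)$ to $c^*$.
\item Player $c$ receives $\kappa_3\ell(a_c)$.
\item Each $j$ receives $\kappa_4\tau_j(x_j)$.
\end{enumerate}
Then $|D_i|\le2\kappa_4<\kappa_5/2$.

The positive coordinates of all reputations that can arise at nodes have a common lower bound $\underline\rho>0$. Choose $r\in(0,\epsilon)$ such that
\begin{equation}\label{r}
4r/\epsilon<\min\{\eta',\eta\underline\rho\}.
\end{equation}
Now choose disjoint closed balls in each $A_{iT}$. A player who is not a bettor has one ball for each label. A bettor has one ball for each triple of label, convention, and bet. This is possible because a bettor's action space has no isolated points. Place the balls so close to their labels that replacing all date-$T$ actions by labels changes $u$ by at most $r$. Let $\psi_i:A_{iT}\to[0,1]$ be continuous, equal to $1$ at the centers of the balls, and $0$ outside the open balls.

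A ball is \emph{allowed} for type $y$ of $i$ under a convention if its label lies in $\supp\sigma_i(y)$ and, when $i$ is a bettor, it names that convention. Consider the closed set of plays in which all players other than $i$ play in balls and the bettors among them name a common convention. On this set define
\[b_i=\begin{cases}\psi_i(a_{iT})\,(\kappa_5+D_i)&\text{if }a_{iT}\text{ lies in a ball allowed under that convention,}\\0&\text{otherwise.}\end{cases}\]
This function is continuous there. Extend it continuously to all plays without increasing its norm. Then $\|b\|\le2\kappa_5=O(\epsilon)$. From now on, fix $f$ with $\|f-u-b\|\le r$.

\step{Step 4: The last date.} Fix a node, with its convention and its reputations $\rho_i$. A \emph{restricted strategy} of type $y$ of player $i$ is a probability measure on the allowed balls. Let $\Delta_i(y)$ be its distribution of labels minus $\sigma_i(y)$. If $\rho_i(y)>0$, we also require $|\Delta_i(y)|\le\eta$. These sets of strategies are nonempty, compact, and convex. So there is a \emph{restricted equilibrium}, in which each type is optimal among its restricted strategies. We analyze an arbitrary one.

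Let $U_i(y,k)$ be the expected value of $u_i$ when $i$ plays $k$ and the others' actions are replaced by their labels. By the choice of $\eta$ and the arcs, $U_i(y,k)=V_{iT}(h,\bar a,y)+O(\epsilon)$ for $k\in\supp\sigma_i(y)$. Since $\kappa_5+D_i>0$, the highest payoff in an allowed ball with label $k$ is within $2r$ of
\begin{equation}\label{ball}
U_i(y,k)+\kappa_5+E[D_i\mid\text{the ball}].
\end{equation}
The restriction concerns only labels. So each type uses only actions that are optimal among allowed actions with the same label. In particular, each bet used comes within $4r$ of maximizing the bettor's expected winnings.

Let $\bar w_j$ and $\bar w$ be the average bets, weighted by the bettor's reputation. Put $\|\Delta_j\|=\sum_y\rho_j(y)|\Delta_j(y)|$. Winnings are additive across the components of a bet, and beliefs are products of reputations. Hence
\begin{align}
\kappa_1\sum_y\rho_j(y)\,\Delta_j(y)\cdot\bar w_j(y,\cdot)&\ge\kappa_1\|\Delta_j\|-4r,\label{bet1}\\
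\kappa_2\,(\mu_\omega-\nu)\cdot\bar w&\ge\kappa_2|\mu_\omega-\nu|-4r,\label{bet2}
\end{align}
where the second inequality applies at nodes with a pooling role $\omega$.

By \eqref{ball}, the highest payoff of type $y$ of $j$ from an allowed label $k$ is a term independent of $k$, minus $\kappa_1\bar w_j(y,k)$, plus $O(\epsilon)$. The label distribution $\sigma_j(y)$ is feasible, and $\Delta_j(y)$ sums to zero. Optimality therefore gives
\[\kappa_1\,\Delta_j(y)\cdot\bar w_j(y,\cdot)\le O(\epsilon)\,|\Delta_j(y)|.\]
Average over $y$ and use \eqref{bet1}. We get $(\kappa_1-O(\epsilon))\|\Delta_j\|\le4r$, so $\|\Delta_j\|\le4r/\epsilon$. By \eqref{r}, $|\Delta_j(y)|<\eta$ whenever $\rho_j(y)>0$. The restriction is slack. As payoffs are linear, each type is optimal among all measures on its allowed balls.

Any other action has $b_i=0$ and yields at most $V_{iT}(h,\bar a,y)+O(\epsilon)$. The center of an allowed ball yields at least $V_{iT}(h,\bar a,y)+\kappa_5/2-O(\epsilon)$. So every restricted equilibrium is an equilibrium at the node for all types. By \eqref{ball}, it gives type $y$, with previous type $x$, the payoff
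\begin{equation}\label{value}
V_{iT}(h,\bar a,y)+\kappa_5+\kappa_4\tau_i(x)+
\begin{cases}\kappa_3\ell(a_c)-\kappa_2\big(\bar w(x)-\nu\cdot\bar w\big)+O(\kappa_1)&\text{if }i=c,\\O(\kappa_2)&\text{if }i\ne c.\end{cases}
\end{equation}
The term involving $\bar w$ is absent if $\nu$ is blank.

\step{Step 5: The date before.} Fix $h\in H_{T-1}$. A \emph{main node} is one at which $c$ plays a role action and each $j\ne c$ plays in $K_j$. Main nodes are indexed by the finitely many pairs $(\omega,a_{-c})$, and their conventions do not depend on the instruments.

Take as variables the instruments and a profile of restricted strategies at each main node. They determine, continuously, the expected payoff $Q'_c(x,\omega)$ under $f$ of type $x$ of $c$ from role $\omega$. They also determine the expected payoff $Q'_j(x,a)$ of type $x$ of $j\ne c$ from $a\in K_j$. For a role $\omega$ with label $k$, define the gap
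\[g_\omega(x)=Q'_c(x,\omega)-W_c(h,x,k),\]
and fix a member $x_\omega$. Consider the correspondence that chooses, with the gaps and the values $Q'$ evaluated at the current variables,
\begin{itemize}
\item a restricted best reply for each type at each main node;
\item $\mu_\omega$ to maximize $\mu_\omega\cdot g_\omega$;
\item $s_\omega$ to minimize $s_\omega\,g_\omega(x_\omega)$;
\item $z(j,x,a)$ to minimize $z(j,x,a)\big(Q'_j(x,a)-W_j(h,x)\big)$.
\end{itemize}
Each objective is jointly continuous and is linear in the chosen variable, which ranges over a fixed compact convex set. The Kakutani--Fan--Glicksberg theorem gives a fixed point. Step 4 applies at each of its main nodes.

Let $\omega$ be a pooling role with center $\nu$. Average \eqref{value} over the other players' actions and $c$'s next signal. The distribution of their actions is the same as under $\beta$ and does not depend on $x$. For every member $x$ we obtain
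\begin{equation}\label{gap}
g_\omega(x)=\kappa_3s_\omega-\kappa_2\big(\hat w(x)-\nu\cdot\hat w\big)+O(\kappa_1),
\end{equation}
where $\hat w$ is the corresponding average of the vectors $\bar w$. The center is a feasible posterior, so $(\mu_\omega-\nu)\cdot g_\omega\ge0$. Since $\mu_\omega-\nu$ is supported on $Z$ and sums to zero, \eqref{gap} and the average of \eqref{bet2} give
\[\kappa_2|\mu_\omega-\nu|-4r\le\kappa_2(\mu_\omega-\nu)\cdot\hat w\le O(\kappa_1)\,|\mu_\omega-\nu|.\]
Thus $|\mu_\omega-\nu|\le4r/\epsilon<\eta'$. So $\mu_\omega$ maximizes a linear function at a point that is interior relative to $\Delta(Z)$. It follows that $g_\omega$ is constant on $Z$.

For roles of either kind, $g_\omega(x_\omega)=\kappa_3s_\omega+O(\kappa_2)$. If this were positive, the fixed point would have $s_\omega=-1$, which makes it negative. The opposite sign is ruled out in the same way. Hence
\begin{equation}\label{cvalue}
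Q'_c(x,\omega)=W_c(h,x,k)\qquad\text{for every role $\omega$ with label $k$ and every member $x$.}
\end{equation}

Now let $j\ne c$ and $a\in\supp\beta_j(h,x)$. Player $j$ expects the old distribution of labels and a vector $m$ with mean $z$. Averaging \eqref{value} gives
\[Q'_j(x,a)-W_j(h,x)=\kappa_4\,z(j,x,a)+O(\kappa_2).\]
The same sign argument yields $Q'_j(x,a)=W_j(h,x)$.

At all remaining nodes, choose any restricted equilibrium. Consider an action of $j\ne c$ outside its support, or an action of $c$ that does not belong to a role of which its type is a member. Such an action has $\tau_i(x)=-1$. By \eqref{value}, it yields at most
\[V_i(h,x)+\kappa_5-\kappa_4+O(\kappa_3)<W_i(h,x).\]
By \eqref{cvalue}, a role of which $x$ is a member yields at most $W_c(h,x)$, with equality if $x$ plays its label. So every type plays optimally at $h$ and gets exactly its target.

\step{Step 6: Measurability and outcome.} The roles, the supports, and the conventions of main nodes take finitely many values as $h$ varies, each on a Borel set. With these data and the reputations at $h$ and at main nodes fixed, the set of fixed points in Step 5 has a closed graph in $h$ and the finitely many targets. The targets are bounded Borel functions of $h$. So there is a Borel selection of fixed points.

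The convention of a node is then a Borel function of the node. For a fixed convention and fixed supports of the reputations, restricted equilibria have a closed graph in the node and the reputations. This gives a Borel selection at the remaining nodes. By Step 1, we have a sequential equilibrium of $f$.

It agrees with $\beta$ up to date $T-2$. At date $T-1$, every type has the same distribution of labels as under $\beta$. At date $T$, every type that occurs with positive probability has a distribution of labels within $\eta$ of the reference one. The number $\eta$, the arcs, and the balls can be taken as small as we like. So the outcome in the original game can be made to lie within $\epsilon$ of that of $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(b)]
Keep $b$, $r$, and the notation above. Let $f\in\U_{T'}$ satisfy $\|f-u-b\|\le r$, and let $\delta>0$. Partition $H_{T-1}$ into finitely many Borel cells of diameter at most $\delta$. Choose them so that, on each cell, all weights are constant and each target $W_i(\cdot,x)$ varies by at most $\delta$. Fix a representative $h$ of a cell.

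Restrict the continuation game at $h$ to finite $\delta$-dense sets of actions. At date $T-1$, the set of each $j\ne c$ includes $K_j$. Player $c$ has the roles and, in addition, a finite $\delta$-dense set of actions treated as nonrole actions. At date $T$, the sets include the centers of all balls. There are now finitely many nodes.

For each large $n$, repeat the fixed-point argument of Step 5 with two changes. First, include restricted strategies at all nodes among the variables. Second, include a mixed action for every information set after date $T$. It must give each action probability at least $1/n$ and, subject to this, be a one-shot best reply to Bayesian beliefs. These beliefs are computed from
\begin{itemize}
\item the weights $\Lambda^n$ at $h$;
\item the date-$(T-1)$ likelihoods of Step 2 with index $n$, using the current instruments in \eqref{lik};
\item the date-$T$ strategies, mixed with the uniform distribution with weight $1/n$;
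\item the later mixed actions.
\end{itemize}
All these numbers are positive, so the beliefs are continuous in the variables.

In the conditions for dates $T-1$ and $T$, use the same reputations as before. Replace $f$ by its conditional expectation, under the later mixed actions, given all signals and actions up to date $T$. This expectation is continuous in the variables. It is within $r$ of $u+b$, since $u+b$ depends only on the first $T$ dates. Steps 4 and 5 use nothing else about $f$. So there is a fixed point at which play at dates $T-1$ and $T$ is optimal and the values at $h$ equal the targets.

Pass to a subsequence along which the fixed points and all normalized weights converge, for each of the finitely many cells. The limit is consistent with the given weights at $h$. In particular, the calculation after \eqref{lik} remains valid for convergent instruments. Optimality and the equalities for the values pass to the limit. If one of $c$'s nonrole actions coincides with a limiting role action, delete it; it is never played. We have obtained a sequential equilibrium of a finite continuation game at $h$ with values $W_i(h,x)$.

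Use this equilibrium at every history in the cell, and extend it to all actions by rounding as in Lemma \ref{round}. Keep $\beta$ up to date $T-2$. Since weights are constant on cells, the result is a simple consistent assessment. By uniform continuity, its regrets from date $T-1$ on vanish with $\delta$. So do the differences between its values at date $T-1$ and the targets, uniformly in the history. The induction in Step 1 then shows that its earlier regrets vanish with $\delta$ as well. For small $\delta$, it is a simple $\epsilon'$-equilibrium of $f$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Abreu, D., D. Pearce, and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58, 1041--1063.
\item Aliprantis, C. D., and K. C. Border (2006). \emph{Infinite Dimensional Analysis}, third edition. Springer.
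\item Aumann, R. J., and M. Maschler (1995). \emph{Repeated Games with Incomplete Information}. MIT Press.
\item Barelli, P., and J. Duggan (2021). Subgame-perfect equilibrium in games with almost perfect information: Dispensing with public randomization. \emph{Theoretical Economics} 16, 1221--1248.
\item Beno\^it, J.-P., and V. Krishna (1985). Finitely repeated games. \emph{Econometrica} 53, 905--922.
\item Blume, L. E., and W. R. Zame (1994). The algebraic geometry of perfect and sequential equilibrium. \emph{Econometrica} 62, 783--794.
\item Cr\'emer, J., and R. P. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica} 56, 1247--1257.
\item Fabbri, F., and S. Moroni (2024). Dynamic games with noisy informational asymmetries. Working paper.
\item Govindan, S., and R. Wilson (2005). Essential equilibria. \emph{Proceedings of the National Academy of Sciences} 102, 15706--15711.
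\item Greinecker, M., M. Meier, and K. Podczeck (2026). Sequential equilibria in a class of infinite extensive form games. arXiv:2604.25784.
\item Harris, C., P. Reny, and A. Robson (1995). The existence of subgame-perfect equilibrium in continuous games with almost perfect information: A case for public randomization. \emph{Econometrica} 63, 507--544.
\item He, W., and Y. Sun (2020). Dynamic games with (almost) perfect information. \emph{Theoretical Economics} 15, 811--859.
\item Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.
\item Khan, M. A., A. P. Pedersen, and M. B. Stinchcombe (2026). All games have equilibria. arXiv:2607.15452.
\item Kreps, D. M., and R. Wilson (1982). Sequential equilibria. \emph{Econometrica} 50, 863--894.
\item Manelli, A. M. (1996). Cheap talk and sequential equilibria in signaling games. \emph{Econometrica} 64, 917--942.
\item Milgrom, P. R., and R. J. Weber (1985). Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research} 10, 619--632.
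\item Myerson, R. B., and P. J. Reny (2020). Perfect conditional $\epsilon$-equilibria of multi-stage games with infinite sets of signals and actions. \emph{Econometrica} 88, 495--531.
\item van Damme, E. (1987). Equilibria in non-cooperative games. In \emph{Surveys in Game Theory and Related Topics}, CWI Tract 39.
\item Witsenhausen, H. S. (1988). Equivalent stochastic control problems. \emph{Mathematics of Control, Signals, and Systems} 1, 3--11.
\end{list}

\end{document}
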